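\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\ppP}{{\mathsf P}}
\newcommand{\qqQ}{{\mathsf Q}}
\newcommand{\bb}{{\mathfrak B}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\dd}{{\textup d}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\realpart}{Re}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of exponential mixing for the white-forced complex Ginzburg--Landau equation on the real line}
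\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nersesyan and Zhao proved that the damped complex Ginzburg--Landau equation on the real line is exponentially mixing when it is driven by a white noise acting on sufficiently many modes. We give a short self-contained proof of their theorem, under weaker hypotheses. A bounded time-independent weight and a linear feedback lead to a single mean-square estimate for the distance between two trajectories. By the Girsanov theorem, this estimate produces a contracting coupling on a whole level set of a Lyapunov function. No irreducibility argument and no growth estimate for the controlled trajectory are needed.

\medskip
\noindent
{\bf AMS subject classifications:} 35Q56, 35R60, 37A25, 60H15

\medskip
\noindent
{\bf Keywords:} Complex Ginzburg--Landau equation, unbounded domain, exponential mixing, Foia\c{s}--Prodi estimate, generalized coupling
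\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{S:0}

Mixing for randomly forced dissipative PDEs is well understood on bounded domains, where the dynamics is governed by finitely many eigenmodes of the Laplacian; see the book~\cite{KS12}. On the whole space this mechanism is not directly available. We study the damped complex Ginzburg--Landau (CGL) equation
\begin{equation}\label{CGL}
\begin{cases}
\partial_t u+au-\nu\partial_{xx}u+\alpha|u|^qu=h(x)+\eta(t,x),\quad x\in\R,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
in which $a>0$, $q\in(0,2)$, and the complex coefficients $\nu,\alpha$ satisfy
\[
\nu_1:=\realpart\nu>0,\qquad \alpha_1:=\realpart\alpha\ge0.
\]
The phase space is $H:=L^2(\R;\C)$, viewed as a real Hilbert space with scalar product $\langle u,v\rangle:=\realpart\int_\R u\bar v\,\dd x$ and norm $\|\cdot\|$. The force consists of a function $h\in H$ and the noise
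\begin{equation}\label{noise}
\eta:=\partial_tW,\qquad W(t):=\sum_{j=1}^\infty b_j\beta_j(t)e_j .
\end{equation}
Here $\{e_j\}$ is an orthonormal basis of $H$, the real sequence $\{b_j\}$ is square summable, and $\{\beta_j\}$ are independent standard Brownian motions on a filtered probability space satisfying the usual conditions.

To measure the decay of the force, we fix a $1$-Lipschitz function $\varphi:\R\to[1,\infty)$ such that $\varphi(x)\to\infty$ as $|x|\to\infty$.

\begin{maintheorem}
For any $\bb>0$, there is an integer $N\ge1$, depending only on $a,\nu,\alpha,q,\varphi,\bb$ and the basis $\{e_j\}$, with the following property. If
\begin{gather}
\|\varphi h\|^2+\sum_{j=1}^\infty b_j^2\|\varphi e_j\|^2\le\bb,\label{H1}\\
b_j\neq0\quad\text{for }1\le j\le N,\label{H2}
\end{gather}
then \eqref{CGL} has a unique stationary measure $\mu$, and there are $C,\kappa>0$ such that
\[
\left|\E f(u(t))-\int_Hf\,\dd\mu\right|\le C\|f\|_{\lip}\,e^{-\kappa t}\left(1+\|u_0\|\right)
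\]
for all $t\ge0$, $u_0\in H$, and bounded Lipschitz functions $f:H\to\R$.
\end{maintheorem}

This result is due to Nersesyan and Zhao~\cite{NZ24} in the following form (we refer throughout to their preprint of August 2023). They take the weight $\log(x^2+2)$, have $1+\|u_0\|^2$ on the right-hand side, and assume in addition that
\[
\sum_{j=1}^\infty b_j^2\|\partial_xe_j\|^2<\infty,\qquad \sum_{j=1}^\infty|\langle h,e_j\rangle|\,\|e_j\|_{H^1}<\infty .
\]
Their theorem follows from the above one with $\varphi(x)=1+\log(x^2+2)$, since this function does not exceed $3\log(x^2+2)$. Note also that any force satisfies~\eqref{H1} for some $\varphi$ and~$\bb$.\footnote{The measure $(|h|^2+\sum_jb_j^2|e_j|^2)\,\dd x$ is finite. Choose $R_k>0$, $k\ge1$, with $R_{k+1}\ge R_k+1$ so that it gives mass at most $4^{-k}$ to $\{|x|>R_k\}$, and take $\varphi(x)=1+\sum_k1\wedge(|x|-R_k)_+$.} Thus, when all the $b_j$ are non-zero, exponential mixing holds with no decay or regularity assumption.

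The proof in~\cite{NZ24} uses a space-time weight and a Foia\c{s}--Prodi estimate involving the weighted energies of both a solution and a controlled trajectory. It then requires growth estimates for the controlled and for truncated processes, a Markov extension built from maximal couplings, the irreducibility of the equation and of this extension, and a mixing criterion from~\cite{KS12}. This method has since been adapted to the Navier--Stokes system~\cite{NZ24b}, the wave equation~\cite{G24}, viscous conservation laws~\cite{GL26}, and the Schr\"odinger equation~\cite{NP26}, with polynomial rates. We know of no other proof of the theorem for the CGL equation.

Our argument avoids all of these steps by means of three observations. First, the weight can be bounded and independent of time. We take it small where the force is concentrated and equal to a large constant $L$ near infinity. The weighted energy $U$ is then finite on all of $H$, and it satisfies an energy inequality whose constants do not depend on~$L$.

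Second, the sign condition $\alpha_1\ge0$ gives a one-sided bound for the nonlinearity. With a linear feedback, it yields a Foia\c{s}--Prodi estimate that involves only the energy of the uncontrolled solution, as long as the two trajectories stay within a distance $r$ of each other. The radius $r$ can be prescribed in advance.

Third, since the energy inequality is uniform in $L$, we can first fix $r$ so large that it covers a level set of $U$ to which the solutions return, and only then choose $L$ and $N$. Hence the trajectories never have to be driven to a small ball.

The probabilistic tools are known, and the closest work in this respect is that of Butkovsky, Kulik, and Scheutzow~\cite{BKS20}. From it we take the exponentially weighted distance (see also~\cite{HM08}) and the idea of using a controlled trajectory in place of irreducibility. The contraction argument in Section~\ref{S:1} is that of the weak Harris theorem of Hairer, Mattingly, and Scheutzow~\cite{HMS11}; we give it in full. Linear feedbacks combined with the Girsanov theorem appear in~\cite{H02,GMR17}, and slowly varying weights and cut-offs are classical in the theory of attractors~\cite{BV90,W99}. The idea of treating infinity by a weight and the remaining region by local compactness, and in particular Lemma~\ref{L:compact}, comes from~\cite{NZ24}. No result of these papers is used without proof.

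Section~\ref{S:1} reduces the Main Theorem to a recurrence and a squeezing property. Section~\ref{S:2} contains the stability estimates, and Section~\ref{S:3} derives the two properties from them. The Appendix proves two elementary lemmas and recalls the standard facts on well-posedness.

\subsubsection*{Notation}

We write $F(u):=\alpha|u|^qu$ and $a_0:=a\wedge\nu_1$. The space $H^1=H^1(\R;\C)$ has the norm $\|g\|_{H^1}^2:=\|g\|^2+\|\partial_xg\|^2$, so that $\|g\|_{L^\infty}\le\|g\|_{H^1}$. We denote by $\ppP_N$ the orthogonal projection in $H$ onto the span of $e_1,\dots,e_N$, and set $\qqQ_N:=\textup{I}-\ppP_N$. The indicator of a set $\Gamma$ is $\I_\Gamma$.

For $f:H\to\R$, the norm $\|f\|_{\lip}$ is the sum of $\sup|f|$ and the Lipschitz constant of $f$. We write $(f,\lambda):=\int f\,\dd\lambda$ and endow the set $\mathscr P(H)$ of Borel probability measures on $H$ with the dual-Lipschitz metric
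\[
\|\lambda_1-\lambda_2\|_{\mathcal L}^*:=\sup_{\|f\|_{\lip}\le1}|(f,\lambda_1)-(f,\lambda_2)|.
\]
This metric is complete and induces weak convergence (see~\cite[Chapter~11]{D02}). A coupling of $\lambda_1$ and $\lambda_2$ is a probability measure on $H\times H$ with these marginals.

\section{Main result and reduction to a coupling estimate}\label{S:1}

Equation \eqref{CGL} is globally well-posed and defines a Markov family in $H$ (see Section~\ref{S:WP}). Let $P_t(z,\cdot)$ be the law at time $t$ of the solution issued from $z\in H$, and let
\[
\PPPP_tf(z):=(f,P_t(z,\cdot)),\qquad \PPPP_t^*\lambda:=\int_HP_t(z,\cdot)\,\lambda(\dd z).
\]
A measure $\mu\in\mathscr P(H)$ is stationary if $\PPPP_t^*\mu=\mu$ for all $t\ge0$. The Main Theorem is the case of Dirac measures in the following statement.

\begin{theorem}\label{T:1}
There is $N\ge1$, depending only on $a,\nu,\alpha,q,\varphi,\bb$ and $\{e_j\}$, such that under \eqref{H1} and \eqref{H2} there is a unique stationary measure $\mu$, and for some $C,\kappa>0$,
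\[
\|\PPPP_t^*\lambda-\mu\|_{\mathcal L}^*\le Ce^{-\kappa t}\left(1+\int_H\|z\|\,\lambda(\dd z)\right),\qquad t\ge0,\quad\lambda\in\mathscr P(H).
\]
\end{theorem}

\noindent{\it Scheme of the proof.} We fix the numbers
\begin{equation}\label{delta}
\delta:=\frac{a_0}{2(4|\nu|+1+2\bb)}\le\frac18,\qquad r:=\frac5\delta .
\end{equation}
For a parameter $L\ge1$, we define the weight
\[
\psi:=(\delta\varphi^\delta)\wedge L .
\]
It is a bounded Lipschitz function, and since $\varphi\ge1$ and $|\varphi'|\le1$,
\begin{equation}\label{psi}
\delta\le\psi\le\delta\varphi,\qquad|\psi'|\le\delta\psi\quad\text{a.e.}
\end{equation}
For $z,z'\in H$, we set
\[
U(z):=\|\psi z\|^2,\qquad\theta(z,z'):=\|z-z'\|\,e^{U(z)/2}.
\]
Everything we need to know about the equation is contained in the next theorem, which is proved in Section~\ref{S:3}.

\begin{theorem}\label{T:2}
There are $L,N\ge1$, depending only on $a,\nu,\alpha,q,\varphi,\bb$ and $\{e_j\}$, such that the following properties hold under \eqref{H1} and \eqref{H2}.
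\begin{enumerate}
\item {\rm(Recurrence)} For all $z,z'\in H$ and $t\ge0$,
\begin{gather}
\PPPP_tU(z)\le e^{-a_0t}U(z)+\tfrac14,\label{lyap}\\
U(z)+U(z')\le1\quad\Longrightarrow\quad\theta(z,z')\le r/2.\label{level}
\end{gather}
\item {\rm(Exponential squeezing)} There is $C_0\ge1$ such that, whenever $t>0$ and $\theta(z,z')\le r/2$, some coupling $\Pi$ of $P_t(z,\cdot)$ and $P_t(z',\cdot)$ satisfies
\begin{equation}\label{squeeze}
(1\wedge A\theta,\Pi)\le1-e^{-C_0\theta(z,z')}+Ae^{-a_0t/2}\theta(z,z')\quad\text{for all }A>0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:1}]
{\it Step 1: contraction.} Let $p:=e^{-C_0r/2}\le\frac12$, and choose $T>0$ so large that $C_0re^{-a_0T/2}\le p/2$. In particular, $e^{-a_0T}\le\frac14$. We define on $H\times H$ the functions
\[
\rho:=1\wedge2C_0\theta,\qquad S(z,z'):=U(z)+U(z'),\qquad D:=\sqrt{\rho\,(1+pS)} .
\]
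We claim that for any $z,z'\in H$ there is a coupling $\Pi$ of $P_T(z,\cdot)$ and $P_T(z',\cdot)$ such that
\begin{equation}\label{contr}
(D,\Pi)\le\gamma D(z,z'),\qquad\gamma:=\sqrt{1-p^2/4}.
\end{equation}
In the rest of this step, $\theta,\rho,S,D$ are evaluated at $(z,z')$ unless they are integrated against $\Pi$. By the Cauchy--Schwarz inequality and \eqref{lyap}, every coupling satisfies
\begin{equation}\label{CS}
(D,\Pi)^2\le(\rho,\Pi)\left(1+\tfrac12p+\tfrac14pS\right).
\end{equation}

Suppose that $\theta\le r/2$. Then
\[
1-e^{-C_0\theta}\le(C_0\theta)\wedge(1-p)\le(1-p)\rho,\qquad2C_0\theta\le C_0r\rho .
\]
Hence \eqref{squeeze} with $A=2C_0$ gives a coupling with $(\rho,\Pi)\le(1-p/2)\rho$. The right-hand side of \eqref{CS} is then at most $(1-p/2)(1+p/2)D^2=\gamma^2D^2$.

Suppose that $\theta>r/2$. Then $\rho=1$, and $S>1$ by \eqref{level}, so that $p(1+pS)\le S$. For any coupling, \eqref{CS} gives
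\[
(D,\Pi)^2\le1+pS-\tfrac14pS\le\left(1-\tfrac14p^2\right)(1+pS)=\gamma^2D^2 .
\]
This proves \eqref{contr}.

\smallskip
\noindent{\it Step 2: convergence.} Let $\|f\|_{\lip}\le1$. Then
\begin{equation}\label{lipf}
|f(z)-f(z')|\le2\left(1\wedge\theta(z,z')\right)\le2D(z,z').
\end{equation}
From \eqref{contr} we get by induction that, for $n\ge0$,
\[
|\PPPP_{nT}f(z)-\PPPP_{nT}f(z')|\le2\gamma^nD(z,z')\le2\gamma^n\left(1+U(z)+U(z')\right)^{1/2}.
\]
Given $t'\ge t\ge0$ and $z\in H$, we take $n=\lfloor t/T\rfloor$ and integrate this inequality against $P_{t-nT}(z,\cdot)\otimes P_{t'-nT}(0,\cdot)$. Using \eqref{lyap} and $U(z)\le L^2\|z\|^2$, we obtain
\[
\|P_t(z,\cdot)-P_{t'}(0,\cdot)\|_{\mathcal L}^*\le2\gamma^n\left(\tfrac32+U(z)\right)^{1/2}\le Ce^{-\kappa t}(1+\|z\|),
\]
where $\kappa:=T^{-1}\log(1/\gamma)$. The case $z=0$ shows that $P_t(0,\cdot)$ is Cauchy as $t\to\infty$, so it has a limit $\mu\in\mathscr P(H)$. Letting $t'\to\infty$, we find that
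\begin{equation}\label{mix}
\|P_t(z,\cdot)-\mu\|_{\mathcal L}^*\le Ce^{-\kappa t}(1+\|z\|).
\end{equation}
Integration with respect to $\lambda(\dd z)$ gives the inequality of the theorem.

\smallskip
\noindent{\it Step 3: stationarity and uniqueness.} Let $\|f\|_{\lip}\le1$. By \eqref{lipf} and \eqref{squeeze} with $A=1$, the bounded function $\PPPP_tf$ is continuous. Therefore
\[
(\PPPP_tf,\mu)=\lim_{s\to\infty}\PPPP_{s+t}f(0)=(f,\mu),
\]
and $\mu$ is stationary. If $\mu'$ is also stationary, then $(f,\mu')=(\PPPP_tf,\mu')\to(f,\mu)$ by \eqref{mix} and dominated convergence. Thus $\mu'=\mu$.
\end{proof}

\noindent{\it Construction of the auxiliary process.} Let $z,z'\in H$, and let $u$ be the solution of \eqref{CGL} issued from $z$. The coupling in Theorem~\ref{T:2} will be obtained from the pair $(u,v)$, where $v$ solves
\begin{equation}\label{aux}
\begin{cases}
\partial_tv+av-\nu\partial_{xx}v+F(v)=h+\eta+\ppP_N\big(V(u-v)\big),\\
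v|_{t=0}=z'.
\end{cases}
\end{equation}
Here $V:\R\to\R$ is a bounded function, to be chosen together with $L$ and $N$ in Proposition~\ref{P:FP}. We set
\[
w:=u-v,\qquad\tau:=\inf\{t\ge0\,|\,\|w(t)\|\ge r\}.
\]

\section{Stability of solutions}\label{S:2}

Condition \eqref{H1} is assumed throughout this section. Condition \eqref{H2} is not used here.

\subsection{Foia\c{s}--Prodi type estimate}

We need two elementary lemmas, whose proofs are in the Appendix.

\begin{lemma}\label{L:onesided}
For any $\e>0$, there is $C_\e>0$, depending only on $\e,\alpha,q$, such that
\[
-\realpart\left[\big(F(\zeta)-F(\zeta-\xi)\big)\bar\xi\,\right]\le\left(\e|\xi|^q+C_\e|\zeta|^q\right)|\xi|^2,\qquad\zeta,\xi\in\C .
\]
\end{lemma}

\begin{lemma}\label{L:compact}
Let $V:\R\to\R$ be continuous and vanish at infinity. For any $\e>0$, there is $N\ge1$ such that $\|\qqQ_N(Vg)\|\le\e\|g\|_{H^1}$ for all $g\in H^1$.
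\end{lemma}

\begin{proposition}\label{P:FP}
There are $L,N\ge1$ and a bounded continuous function $V$, depending only on $a,\nu,\alpha,q,\varphi,\bb$ and $\{e_j\}$, such that for any $z,z'\in H$, almost surely,
\begin{equation}\label{FP}
\|w(t)\|^2\le\|z-z'\|^2\exp\left(-\tfrac54a_0t+a_0\int_0^t\|\psi u(s)\|_{H^1}^2\,\dd s\right),\qquad t\le\tau .
\end{equation}
\end{proposition}

\begin{proof}
The difference $w$ satisfies
\[
\partial_tw+aw-\nu\partial_{xx}w+F(u)-F(u-w)+\ppP_N(Vw)=0 .
\]
We multiply this equation by $w$ in $H$ and apply Lemma~\ref{L:onesided} with $\e:=a_0/(8r^q)$:
\begin{equation}\label{w}
\frac12\frac{\dd}{\dd t}\|w\|^2+a_0\|w\|_{H^1}^2\le\e\int_\R|w|^{q+2}\,\dd x+C_\e\int_\R|u|^q|w|^2\,\dd x-\langle\ppP_N(Vw),w\rangle .
\end{equation}
For $t<\tau$, we have $\|w\|^2\le r^q\|w\|_{H^1}^{2-q}$, and so
\begin{equation}\label{w1}
\e\int_\R|w|^{q+2}\,\dd x\le\e\|w\|_{L^\infty}^q\|w\|^2\le\frac{a_0}8\|w\|_{H^1}^2 .
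\end{equation}
Let $\sigma:=2q/(2-q)$. Young's inequality gives a constant $c>0$, depending only on $a_0,q,C_\e$ and hence not on $L$, such that pointwise
\[
C_\e|u|^q=|\psi u|^q\cdot C_\e\psi^{-q}\le\frac{a_0}2|\psi u|^2+c\psi^{-\sigma}\le\frac{a_0}2|\psi u|^2+c(\delta\varphi^\delta)^{-\sigma}+cL^{-\sigma}.
\]
We now set $V:=c(\delta\varphi^\delta)^{-\sigma}$ and choose $L\ge1$ so that $cL^{-\sigma}\le a_0/8$. Then
\begin{equation}\label{w2}
C_\e\int_\R|u|^q|w|^2\,\dd x\le\frac{a_0}2\|\psi u\|_{H^1}^2\|w\|^2+\langle Vw,w\rangle+\frac{a_0}8\|w\|^2 .
\end{equation}
Since $V$ vanishes at infinity, Lemma~\ref{L:compact} provides $N$ such that
\begin{equation}\label{w3}
\langle Vw,w\rangle-\langle\ppP_N(Vw),w\rangle=\langle\qqQ_N(Vw),w\rangle\le\frac{a_0}8\|w\|_{H^1}^2 .
\end{equation}
Substituting \eqref{w1}--\eqref{w3} into \eqref{w}, we get
\[
\frac{\dd}{\dd t}\|w\|^2\le\left(-\tfrac54a_0+a_0\|\psi u\|_{H^1}^2\right)\|w\|^2\quad\text{for a.e. }t<\tau,
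\]
and \eqref{FP} follows by Gronwall's inequality.
\end{proof}

From now on, $L,N,V$ are those of Proposition~\ref{P:FP}.

\subsection{Weighted estimate and decay in the mean}

The integral in \eqref{FP} is controlled by the following energy inequality.

\begin{lemma}\label{L:energy}
For any $z\in H$, there is a continuous local martingale $M$ with $M(0)=0$ such that
\begin{equation}\label{energy}
\dd U(u)+a_0\|\psi u\|_{H^1}^2\,\dd t\le\frac{a_0}4\,\dd t+\dd M-\frac12\,\dd\langle M\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $g:=\psi u$. Multiplication by $\psi$ is bounded in $H^1$, $H$, and $H^{-1}$, so It\^o's formula \eqref{ito} applies to $g$:
\[
\dd\|g\|^2=\Big(2\langle\psi(\nu\partial_{xx}u-au-F(u)+h),g\rangle+\sum_jb_j^2\|\psi e_j\|^2\Big)\dd t+\dd M,
\]
where $\dd M:=2\sum_jb_j\langle\psi e_j,g\rangle\,\dd\beta_j$. Set $\ell:=\psi'/\psi$, so that $|\ell|\le\delta\le1$. Then
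\begin{align*}
\langle\psi\nu\partial_{xx}u,g\rangle&=-\realpart\Big(\nu\int_\R(\partial_xg-\ell g)\overline{(\partial_xg+\ell g)}\,\dd x\Big)\\
&\le-\nu_1\|\partial_xg\|^2+|\nu|\left(2\delta\|g\|\|\partial_xg\|+\delta^2\|g\|^2\right)\\
&\le-\nu_1\|\partial_xg\|^2+2|\nu|\delta\|g\|_{H^1}^2 .
\end{align*}
Next, $\langle\psi F(u),g\rangle=\alpha_1\int_\R\psi^2|u|^{q+2}\,\dd x\ge0$. Finally, $\psi\le\delta\varphi$ and \eqref{H1} imply that
\[
2\langle\psi h,g\rangle+\sum_jb_j^2\|\psi e_j\|^2\le\delta\|g\|^2+\delta\bb,\qquad\frac12\,\dd\langle M\rangle\le2\delta\bb\|g\|^2\,\dd t .
\]
Adding these estimates, we obtain
\[
\dd\|g\|^2+\frac12\,\dd\langle M\rangle\le\Big(\big(\delta(4|\nu|+1+2\bb)-2a_0\big)\|g\|_{H^1}^2+\delta\bb\Big)\dd t+\dd M .
\]
By \eqref{delta}, we have $\delta(4|\nu|+1+2\bb)\le a_0$ and $\delta\bb\le a_0/4$. This proves \eqref{energy}.
\end{proof}

\begin{proposition}\label{P:decay}
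For any $z,z'\in H$ and $t\ge0$,
\begin{align}
\E\left[\I_{\{\tau>t\}}\theta(u(t),v(t))^2\right]&\le e^{-a_0t}\theta(z,z')^2,\label{decay}\\
\pP\{\tau\le t\}&\le r^{-2}\theta(z,z')^2.\label{exit}
\end{align}
\end{proposition}

\begin{proof}
Integrating \eqref{energy} and substituting the result into \eqref{FP}, we get
\[
e^{a_0t}\theta(u(t),v(t))^2\le\theta(z,z')^2\exp\left(M(t)-\tfrac12\langle M\rangle(t)\right),\qquad t\le\tau .
\]
The exponential on the right is a positive local martingale starting from $1$, hence a supermartingale. Therefore
\[
\E\left[e^{a_0(t\wedge\tau)}\theta\big(u(t\wedge\tau),v(t\wedge\tau)\big)^2\right]\le\theta(z,z')^2 .
\]
Restricting the expectation to $\{\tau>t\}$ gives \eqref{decay}. Restricting it to $\{\tau\le t\}$, where $\theta(u(\tau),v(\tau))\ge\|w(\tau)\|\ge r$, gives \eqref{exit}.
\end{proof}

\section{Proof of Theorem \ref{T:2}}\label{S:3}

\subsection{Recurrence}

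By Lemma~\ref{L:energy},
\[
\dd\left(e^{a_0t}U(u)\right)\le\frac{a_0}4e^{a_0t}\,\dd t+e^{a_0t}\,\dd M .
\]
Localizing the stochastic integral, taking expectations, and using Fatou's lemma, we obtain \eqref{lyap}. If $U(z)+U(z')\le1$, then $\psi\ge\delta$ implies that $\|z-z'\|^2\le2/\delta^2$. Hence $\theta(z,z')\le\sqrt{2e}/\delta\le r/2$, which is \eqref{level}.

\subsection{Exponential squeezing}

We fix $t>0$ and $z,z'\in H$ such that $\theta_0:=\theta(z,z')\le r/2$, and we set $G:=\{\tau>t\}$.

\smallskip
\noindent{\it Step 1: change of measure.} Using \eqref{H2}, we define an $\R^N$-valued process $\aA$ by
\[
\aA_j(s):=\I_{\{s<\tau\}}\,b_j^{-1}\langle Vw(s),e_j\rangle,\qquad1\le j\le N .
\]
With $K:=\|V\|_{L^\infty}/\min_{j\le N}|b_j|$, we have
\begin{equation}\label{drift}
|\aA(s)|\le K\,\I_{\{s<\tau\}}\|w(s)\|\le Kr .
\end{equation}
Since $\aA$ is bounded, the Girsanov theorem (see~\cite[Section~3.5]{KS91}) shows that
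\[
Z:=\exp\Big(-\sum_{j=1}^N\int_0^t\aA_j\,\dd\beta_j-\frac12\int_0^t|\aA|^2\,\dd s\Big)
\]
has mean $1$, and that under the measure $Z\,\dd\pP$ the processes $\beta_j+\int_0^\cdot\aA_j\,\dd s$ for $j\le N$ and $\beta_j$ for $j>N$ are independent Brownian motions on $[0,t]$. Let $u'$ be the solution of \eqref{CGL} issued from $z'$ and driven by these processes, that is, by
\[
W(s)+\int_0^{s\wedge\tau}\ppP_N(Vw(s'))\,\dd s',\qquad s\in[0,t].
\]
Under $Z\,\dd\pP$, the law of $u'(t)$ is $P_t(z',\cdot)$. Comparing with \eqref{aux} and using pathwise uniqueness, we see that $u'(t)=v(t)$ almost surely on $G$.

\smallskip
\noindent{\it Step 2: the coupling.} We define a measure on $H\times H$ by
\[
\pi(\Gamma):=\E\left[\I_G\,(1\wedge Z)\,\I_\Gamma(u(t),v(t))\right].
\]
Let $m$ be its total mass and $\pi_1,\pi_2$ its marginals. Since $1\wedge Z\le1$, we have $\pi_1\le P_t(z,\cdot)$. Since $1\wedge Z\le Z$, Step~1 gives $\pi_2\le P_t(z',\cdot)$. Consequently,
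\[
\Pi:=\pi+\frac1{1-m}\big(P_t(z,\cdot)-\pi_1\big)\otimes\big(P_t(z',\cdot)-\pi_2\big)
\]
is a coupling of $P_t(z,\cdot)$ and $P_t(z',\cdot)$; the second term is omitted if $m=1$. By \eqref{decay} and the Cauchy--Schwarz inequality,
\[
(1\wedge A\theta,\Pi)\le1-m+A\,\E\left[\I_G\,\theta(u(t),v(t))\right]\le1-m+Ae^{-a_0t/2}\theta_0 .
\]
It remains to show that $m\ge e^{-C_0\theta_0}$ with $C_0$ independent of $t,z,z'$.

\smallskip
\noindent{\it Step 3: lower bound for $m$.} It follows from \eqref{drift}, \eqref{decay}, and $\|w\|\le\theta(u,v)$ that
\[
J:=\E\int_0^t|\aA|^2\,\dd s\le K^2\theta_0^2/a_0 .
\]
By the It\^o isometry and the inequality $\theta_0\le r/2$,
\[
\E|\log Z|\le\sqrt J+\frac J2\le C_1\theta_0,\qquad C_1:=\frac K{\sqrt{a_0}}+\frac{K^2r}{4a_0}.
\]
Moreover, \eqref{exit} and the inequality $1-s^2\ge e^{-s}$, valid for $0\le s\le\frac12$, imply that $\pP(G)\ge e^{-\theta_0/r}\ge\frac12$. Jensen's inequality for the measure $\pP(\,\cdot\,|\,G)$ now yields
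\[
m\ge\E\left[\I_G\,e^{-|\log Z|}\right]\ge\pP(G)\exp\left(-\frac{\E|\log Z|}{\pP(G)}\right)\ge e^{-(1+2C_1)\theta_0}.
\]
Thus \eqref{squeeze} holds with $C_0:=1+2C_1$. This proves Theorem~\ref{T:2}, and with it the Main Theorem.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{L:onesided}}

The differential of $F:\C\to\C$ at $\zeta$ has norm $(q+1)|\alpha||\zeta|^q$, so that
\begin{equation}\label{Flip}
|F(\zeta)-F(\zeta')|\le3|\alpha|\left(|\zeta|\vee|\zeta'|\right)^q|\zeta-\zeta'| .
\end{equation}
Both sides of the required inequality vanish for $\xi=0$ and are positively homogeneous of degree $q+2$ in $(\zeta,\xi)$. We may therefore assume that $|\xi|=1$. The left-hand side is continuous and equals $-\alpha_1\le0$ at $\zeta=0$. By compactness of the unit circle, there is $\varkappa>0$ such that it is at most $\e$ for $|\zeta|\le\varkappa$. For $|\zeta|>\varkappa$, by \eqref{Flip}, it is at most
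\[
3|\alpha|(|\zeta|+1)^q\le3|\alpha|(1+\varkappa^{-1})^q|\zeta|^q=:C_\e|\zeta|^q .
\]

\subsection{Proof of Lemma \ref{L:compact}}

By the Rellich theorem, the operator $g\mapsto\I_{[-R,R]}Vg$ is compact from $H^1$ to $H$. As $R\to\infty$, it converges in norm to $g\mapsto Vg$, because $V$ vanishes at infinity. Hence the set $\{Vg\,|\,\|g\|_{H^1}\le1\}$ is precompact in $H$. The operators $\qqQ_N$ have norm at most $1$ and tend to zero pointwise, so they tend to zero uniformly on this set.

\subsection{Well-posedness and It\^o's formula}\label{S:WP}

We recall the standard facts used above. A solution is an adapted process that satisfies the equation in $H^{-1}$ and whose paths belong to
\[
X_T:=C([0,T];H)\cap L^2(0,T;H^1)\quad\text{for every }T>0 .
\]
Suppose that an adapted process $g$ with such paths satisfies $\dd g=Y\,\dd t+\sum_jg_j\,\dd\beta_j$, where $Y$ is progressively measurable with paths in $L^2_{\rm loc}(\R_+;H^{-1})$, and $g_j\in H$ are such that $\sum_j\|g_j\|^2<\infty$. Then It\^o's formula (\cite[Theorem~4.2.5]{LR15}, after localization) states that
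\begin{equation}\label{ito}
\dd\|g\|^2=\Big(2\langle Y,g\rangle+\sum_j\|g_j\|^2\Big)\dd t+2\sum_j\langle g_j,g\rangle\,\dd\beta_j .
\end{equation}
It applies to solutions because $\|F(g)\|\le|\alpha|\,\|g\|_{H^1}^{q/2}\|g\|^{1+q/2}$, so that $F$ maps $X_T$ into $L^2(0,T;H)$.

Both \eqref{CGL} and \eqref{aux} have the form
\[
\partial_ty+ay-\nu\partial_{xx}y+F(y)+By=k+\eta,
\]
where $B$ is a bounded real-linear operator in $H$ and $k$ is a continuous adapted $H$-valued process. The linear problem with $F=B=0$ has a unique solution (see~\cite[Theorem~4.2.4]{LR15}). Its deterministic solution operator maps forces in $L^1(0,T;H)$ to $X_T$, with norm bounded independently of $T$. By \eqref{Flip} and H\"older's inequality,
\[
\|F(y_1)-F(y_2)\|_{L^1(0,T;H)}\le CT^{1-q/2}\left(\|y_1\|_{X_T}+\|y_2\|_{X_T}\right)^q\|y_1-y_2\|_{X_T}.
\]
The contraction principle, applied path by path, therefore gives a unique maximal solution. It is a measurable non-anticipating function of the data, and it exists as long as its $X_T$-norm stays finite. Formula \eqref{ito} for $\|y\|^2$ and the inequality $\langle F(y),y\rangle\ge0$ exclude blow-up. In particular, the law of a solution of \eqref{CGL} depends only on its initial point, and the Markov property follows from uniqueness and the independence of the increments of~$W$.

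\end{document}
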